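\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Nz}{\mathbb N_0}
\newcommand{\R}{\mathbb R}
\newcommand{\Pbf}{\mathbf P}
\newcommand{\Ebf}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\RM}{(\mathrm{RM}_p)}
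\DeclareMathOperator{\intr}{int}

\title{Sharp Deviations for Random-Slope Controlled Branching Processes:\\
Both Tails, Local Limits, and the Critical Tilt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\{X_n\}$ be a controlled branching process whose control has a random
slope shared by the whole generation. Gonz\'alez, Minuesa, del Puerto and
Vidyashankar obtained its sharp upper tail in critical and supercritical
environments, jointly with concentration of three one-step ratios. We extend
this theorem to lower deviations and to subcritical environments. For
irreducible processes we locate the growth rate at which the
Bahadur--Rao--Petrov form fails and give the sharp asymptotic at and below it.

We also determine the small-population profile, with no branching property and
with downward transitions allowed. Under a smoothing condition, the
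probabilities $\Pbf(X_n=k)$ are asymptotic to multiples of $\gamma^n$,
$n^{-1/2}\gamma^n$ or $n^{-3/2}\gamma^n$, and each case has its own trichotomy
for harmonic moments. For individual-sum controls in a nonlattice environment,
this settles the problem of the critical negative tilt left open by those
authors. At criticality, irreducibility and a nonzero additive control suffice
for exact $n^{-1/2}$ limits of all harmonic moments and all three
ratio-deviation probabilities.
\end{abstract}

\section{Introduction}

In a controlled branching process a random rule decides how many progenitors
each generation supplies. Given i.i.d.\ offspring counts $\xi_{n,j}$ with mean
$m\in(0,\infty)$ and an independent i.i.d.\ sequence of control functions
$\phi_n$, the population evolves by
\[
 X_{n+1}=\sum_{j=1}^{N_n}\xi_{n,j},\qquad N_n:=\phi_n(X_n);
\]
see \cite{GPY} for the general theory. We consider the random-slope controls
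of Gonz\'alez, Minuesa, del Puerto and Vidyashankar \cite{GMPV},
\[
 \phi_n(k)=A_nC_n(k)+B_n,\qquad M_n:=m\lambda A_n,
\]
in which $C_n(k)$ is close to $\lambda k$ for large $k$. A large generation is
multiplied by approximately $M_n$. The environment is supercritical, critical
or subcritical according to the sign of $\mu:=\Ebf\log M_n$.

Two questions arise. How likely is $X_n$ to grow at an atypical exponential
rate? And how likely is it to stay small, so that the ratios $N_n/X_n$,
$X_{n+1}/X_n$ and $X_{n+1}/N_n$ can miss their centers?

Theorem~2.3 of \cite{GMPV} answers the first question for the upper tail when
$\mu\ge0$. Theorem~2.5 there addresses the second when $C_n(k)$ is a sum of $k$
i.i.d.\ terms, which makes $X_n$ a branching process in a random environment
with immigration (BPREI). Its supercritical part requires a nondecreasing
population. Its critical part rests on four abstract conditions, verified when
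$\xi\ge1$ and $B_n$ is bounded and positive. The harmonic moment whose order
makes the tilted environmental walk centered is left open
\cite[Sections~3.5 and~6]{GMPV}.

More is known for branching processes in a random environment. Sharp upper
tails are due to Buraczewski and Dyszewski \cite{BD} and Shklyaev
\cite{Sh2,Sh3}, including subcritical cases. Shklyaev \cite{Sh4} obtained sharp
lower deviations in the first deviation zone, and Denisov \cite{Den} treated
the second zone for geometric offspring. When individuals may be childless, the
logarithmic asymptotics of small values were found by Bansaye and B\"oinghoff
\cite{BB1,BB2} and, with immigration, by Zhao and Zhang \cite{ZZ}. The exact
small-value asymptotics that we know of in the supercritical case require
linear-fractional offspring \cite{Bo} or a nondecreasing population
\cite{GLM,HWW,GMPV}; see also Afanasyev \cite{Af} on late extinction in the
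weakly supercritical case.

We treat $\log(1+X_n)$ as a Markov chain whose jumps approach $\log M$ at high
levels, and we make no use of generating functions.
Theorem~\ref{thm:sharp} extends the sharp limit of \cite[Theorem~2.3]{GMPV} to
both tails, both deviation zones and every sign of $\mu$.
Theorem~\ref{thm:profile} gives exact asymptotics of local probabilities and
moments. Theorem~\ref{thm:ratio} removes the individual-sum structure and the
abstract conditions from the critical ratio limits, and
Corollary~\ref{cor:tilt} resolves the critical negative tilt.

Several ideas have earlier sources. Our three regimes are the $R$-positive,
$R$-null and $R$-transient cases of Vere-Jones \cite{VJ}. The exponents
$0,\frac12,\frac32$ occur for integer-valued walks modified near a boundary, as
shown by Lalley \cite{La}; see also \cite{EP}. Two deviation zones occur for
the asymptotically homogeneous chains of Borovkov and Korshunov \cite{BK}. In
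our setting the jump law of the chain may be singular with respect to that of
the limiting walk at every level. We therefore compare the two on Lipschitz
functions, by a Lindeberg-type telescoping, and recover the regularity lost in
this comparison from a coupling driven by the reproduction noise.

Section~\ref{sec:main} states the results. Sections~\ref{sec:drift}
and~\ref{sec:centered} develop the comparison for tilts with positive and zero
drift. Section~\ref{sec:proofs} proves the main theorems, and
Section~\ref{sec:examples} contains examples. The coupling is constructed in
Appendix~\ref{app}.

\section{Main results}\label{sec:main}

\subsection{Random-slope controls and random maps}

The marks $(A_n,B_n,C_n)$ are i.i.d.\ copies of $(A,B,C)$, where $A\ge1$ and
$B\ge0$ are integers, $\Ebf A<\infty$, and $C:\Nz\to\Nz$ is a random map with
$C(0)=0$. The marks, the offspring array and $X_0$ are mutually independent.
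Fix $\lambda>0$ and put
\[
 N(k)=AC(k)+B,\quad \Psi(k)=\sum_{j\le N(k)}\xi_j,\quad M=m\lambda A,\quad
 D(k)=\Psi(k)-Mk.
\]
For $p\ge2$ and $q=p/2$, the moment condition $\RM$ of \cite{GMPV} is
\[
 \Ebf\xi^p<\infty,\qquad
 \Ebf N(k)^q+\Ebf|N(k)-\lambda Ak|^p\le Ck^q\quad(k\ge1).
\]
The control is an \emph{individual sum} if $C(k)=L_1+\dots+L_k$, with the $L_j$
i.i.d.\ of mean $\lambda$ and independent of $(A,B)$. Let $\cB_{n,1}(\eps)$,
$\cB_{n,2}(\eps)$ and $\cB_{n,3}(\eps)$ be the intersections of $\{X_n>0\}$ with
\[
 \Bigl\{\Bigl|\frac{N_n}{X_n}-\lambda A_n\Bigr|>\eps\Bigr\},\quad
 \Bigl\{\Bigl|\frac{X_{n+1}}{X_n}-M_n\Bigr|>\eps\Bigr\},\quad
 \Bigl\{N_n=0\text{ or }\Bigl|\frac{X_{n+1}}{N_n}-m\Bigr|>\eps\Bigr\},
\]
respectively, and let $\cB_n(\eps)$ be their union.

Our population results hold for any recursion $X_{n+1}=\Psi_n(X_n)$ on $\Nz$
driven by i.i.d.\ copies $(M_n,\Psi_n)$ of a pair $(M,\Psi)$ with $M>0$,
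independent of $X_0$. Write $\kappa(\theta)=\Ebf M^\theta$,
$\Lambda=\log\kappa$, $\cD_\Lambda=\{\Lambda<\infty\}$, and
\[
 R_k=\frac{1+\Psi(k)}{1+k},\qquad \Delta_k=\log\frac{R_k}M .
\]
Let $Z_0=\{0\}$ if $0$ is absorbing and $Z_0=\emptyset$ otherwise. Put
$P(k,l)=\Pbf(\Psi(k)=l)\one_{\{l\notin Z_0\}}$. A law is \emph{nonlattice} if
it is not carried by any set $b+h\mathbb Z$.

\paragraph{Asymptotic linearity (A).}
Let $J$ be the set of $\theta\in\cD_\Lambda$ for which there are $C,\delta>0$
with
\begin{equation}\label{eq:J}
 \Ebf\bigl[(R_k^\theta+M^\theta)(1\wedge|\Delta_k|)\bigr]\le C(1+k)^{-\delta},
 \qquad k\in\Nz .
\end{equation}
This set is an interval. We assume throughout that $0\in\intr J$.

\paragraph{Irreducibility (I).}
The kernel $P$ is irreducible and aperiodic on
$E:=\{l:P(k,l)>0\text{ for some }k\in\Nz\}$. Whenever (I) is assumed, $X_0=i$
is a fixed state with $P(i,E)>0$.

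\paragraph{Smoothing (S).}
The law of $\log M$ is nonlattice, and:
\begin{enumerate}[label=(S\arabic*)]
\item $\sup_k\Ebf|\sqrt{1+k}\,\Delta_k|^\eta<\infty$ for some $\eta>0$;
\item for each $t>0$ there is $c>0$ such that, for all large $k$ and all $k'$
with $|k'-k|\le t\sqrt k$, the laws of $(M,\Psi(k))$ and $(M,\Psi(k'))$ have a
common part of mass at least $c$.
\end{enumerate}

\begin{proposition}[Verification for random-slope controls]\label{prop:verify}
Assume $\RM$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Conditions \textup{(A)} and \textup{(S1)} hold, and
$J\supset(-q,p]\cap\cD_\Lambda$. For an individual sum, also
$J\supset(-\infty,0]$. Moreover, $J$ contains every positive
$\alpha\in\cD_\Lambda$ such that $\Ebf|D(k)|^\alpha\le C(1+k^\beta)$ for some
$0\le\beta<\alpha$.
\item Condition \textup{(S2)} holds if $\xi$ is nondegenerate and carried by
$h\mathbb Z$, where $h$ is its maximal span; this includes the case
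$\Pbf(\xi=0)>0$. It also holds for an individual sum with $\Pbf(L=0)>0$.
\item Condition \textup{(I)} holds if $\Pbf(\xi=0)>0$ and every $k\ge1$ leads
to arbitrarily large states. For an individual sum with $\Pbf(M<1)>0$ and
$\Pbf(M>1)>0$, both \textup{(I)} and \textup{(S2)} hold.
\end{enumerate}
\end{proposition}

\subsection{Sharp deviations in both tails}

Let $\cS$ be the set of states outside $Z_0$ that the process visits with
positive probability. The cost of staying small and the cost of an unfavorable
environment are measured by
\[
 \gamma:=\sup_{k\in\cS}\limsup_{n\to\infty}P^n(k,k)^{1/n}\le1,\qquad
 \kappa_*:=\inf_{\theta\in\intr J}\kappa(\theta).
\]

\paragraph{The three regimes.}
Assume (I). We are in \emph{regime} P if $\gamma>\kappa_*$. Suppose instead
that $\gamma\le\kappa_*$, that $M$ is nondegenerate, and that
$\Lambda'(\theta_*)=0$ for some $\theta_*\in\intr J$. We are then in
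\emph{regime} N if $\sum_n\kappa_*^{-n}P^n(k,k)=\infty$ for $k\in E$, and in
\emph{regime} T if this series converges. In each regime put
\[
 \theta_0:=\sup\{\theta\in\intr J:\kappa(\theta)\le\gamma\}.
\]

\begin{theorem}[Sharp upper and lower deviations with centered ratios]
\label{thm:sharp}
Let $\log M$ be nonlattice and fix $z\in\R$. With $\alpha$ and $\rho$ as below,
put $\cU_n=\{X_n>\e^{\rho n+z}\}$ if $\alpha>0$ and
$\cU_n=\{0<X_n\le\e^{\rho n+z}\}$ if $\alpha<0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\alpha\in J\cap\intr\cD_\Lambda$ satisfy $\alpha\ne0$,
$\alpha>\inf J$, $\rho:=\Lambda'(\alpha)>0$ and $\kappa(\alpha)>\gamma$.
Suppose that $\cS$ is infinite and $\Ebf(1+X_0)^\alpha<\infty$. Then
$c_X(\alpha):=\lim_n\kappa(\alpha)^{-n}\Ebf[X_n^\alpha;X_n>0]$ exists in
$(0,\infty)$, and
\[
 \Pbf(\cU_n)\sim
 \frac{c_X(\alpha)\,\e^{-\alpha z}}{|\alpha|\sqrt{2\pi n\Lambda''(\alpha)}}\,
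 \e^{-n(\alpha\rho-\Lambda(\alpha))}.
\]
\item Assume \textup{(I)}, regime \textup{P} and $\alpha:=\theta_0\in\intr J$.
Then $\alpha\ne0$, $\rho_0:=\Lambda'(\alpha)>0$, and
$C_i:=\lim_n(n\gamma^n)^{-1}\Ebf_i[X_n^\alpha;X_n>0]$ exists in $(0,\infty)$.
For $0<\rho<\rho_0$,
\[
 \Pbf_i(\cU_n)\sim\frac{C_i}{|\alpha|\rho_0}\,\gamma^n\e^{-\alpha(\rho n+z)} .
\]
For $\rho=\rho_0$ the right side is multiplied by $\frac12$.
\item For a random-slope control satisfying $\RM$, both asymptotics remain true
for $\cU_n\cap\cB_n(\eps_n)^c$, provided $0<\eps_n\le1$ and
$\eps_n\e^{\rho n/2}\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}[Relation with the earlier upper-tail theorem]
The hypotheses of \cite[Theorem~2.3]{GMPV} give $\alpha\in J$ by
Proposition~\ref{prop:verify}. They also give $\kappa(\alpha)>1\ge\gamma$,
because $\alpha>0$ and $\mu\ge0$. The sharp limit there is thus a special case
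of (a) and (c). Part (b) shows that the condition $\kappa(\alpha)>\gamma$
cannot be dropped from (a).
\end{remark}

\subsection{Local profiles, harmonic moments, and unconditional ratios}

Let $a_n=\gamma^n$, $n^{-1/2}\gamma^n$ and $n^{-3/2}\gamma^n$ in regimes P, N
and T, respectively.

\begin{theorem}[Local limits and the moment diagram]\label{thm:profile}
Assume \textup{(I)} and one of the three regimes. In regimes \textup{N} and
\textup{T} one has $\gamma=\kappa_*$ and $\theta_0=\theta_*$; in these two
regimes assume also \textup{(S)} for what follows. There are a constant
$h(i)>0$ and a measure $\nu$ on $E$, charging every point and satisfying
$\nu P=\gamma\nu$, such that
\begin{equation}\label{eq:profile}
 a_n^{-1}\Ebf_i[g(X_n);X_n\in E]\longrightarrow h(i)\,\nu(g),
 \qquad \nu(|g|)<\infty,
\end{equation}
whenever $|g(k)|\le C(1+k)^\theta$ for some $\theta<\theta_0$. Moreover,
$\Ebf_i[X_n^\theta;X_n>0]$ divided by the following sequence has a limit in
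$(0,\infty)$. In the last two columns we require $\theta\in\intr J$.
\[
\begin{array}{cccc}
\toprule
\text{Regime}&\theta<\theta_0&\theta=\theta_0&\theta>\theta_0\\
\midrule
\mathrm P&\gamma^n&n\gamma^n&\kappa(\theta)^n\\
\mathrm N&n^{-1/2}\gamma^n&\gamma^n&\kappa(\theta)^n\\
\mathrm T&n^{-3/2}\gamma^n&n^{-1/2}\gamma^n&\kappa(\theta)^n\\
\bottomrule
\end{array}
\]
Condition \textup{(S)} is not needed for the last column, for the middle entry
of row \textup{T}, or in regime \textup{N} when $\theta_*=0$.
\end{theorem}

Fix $\eps>0$ and put $g_j(k)=\Pbf_k(\cB_{0,j}(\eps))$ for $j=1,2,3$.

\begin{theorem}[Exact ratio profiles]\label{thm:ratio}
Consider a random-slope control satisfying $\RM$ and \textup{(I)}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $\mu=0$, $A$ is nondegenerate and $\Pbf(B>0)>0$. There is an
invariant measure $\nu$, charging every point of $E$, such that for all
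$i\in\Nz$ and $r>0$,
\[
 \sqrt n\,\Pbf_i(\cB_{n,j}(\eps))\to\nu(g_j)<\infty,\qquad
 \sqrt n\,\Ebf_i[X_n^{-r};X_n>0]\to\sum_{k\ge1}k^{-r}\nu(k)<\infty.
\]
\item Under the hypotheses of Theorem~\ref{thm:profile}, if $q>-\theta_0$, then
\[
 a_n^{-1}\Pbf_i(\cB_{n,j}(\eps))\to h(i)\nu(g_j)<\infty .
\]
\end{enumerate}
In both parts, $\nu(g_j)>0$ unless $g_j$ vanishes on $E$.
\end{theorem}

For an individual sum, (I) is automatic in part (a), by
Proposition~\ref{prop:verify}. The next result evaluates the expectation left
undetermined in \cite[Proposition~2.7 and Section~3.5]{GMPV}.

\begin{corollary}[The critical negative tilt]\label{cor:tilt}
Consider an individual sum satisfying $\RM$, with $\mu>0$, $\Pbf(M<1)>0$ and
$\log M$ nonlattice. There is a unique $r_c>0$ with $\Lambda'(-r_c)=0$, and
Theorem~\ref{thm:profile} gives the exact asymptotics of every harmonic moment.
In particular, for $i\ge1$ there is $c_i\in(0,\infty)$ with
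\[
 \e^{-n\Lambda(-r_c)}\Ebf_i[X_n^{-r_c};X_n>0]\sim
 \begin{cases}
 c_i(\gamma/\kappa_*)^n&\text{in regime \textup P},\\
 c_i&\text{in regime \textup N},\\
 c_i\,n^{-1/2}&\text{in regime \textup T}.
 \end{cases}
\]
\end{corollary}

\section{Transfer under a tilt with positive drift}\label{sec:drift}

Write $y(k)=\log(1+k)$ and $e_\theta=\e^{\theta y}$. Under $\Pbf_\theta$, let
$S_n$ be a random walk from $0$ whose step has the law of $\log M$ weighted by
$M^\theta/\kappa(\theta)$, and put $K_\theta u(t)=\Ebf_\theta u(t+S_1)$. For a
finite set $Z$ let
\[
 P_Zf(k)=\Ebf[f(\Psi(k));\Psi(k)\notin Z],
\]
so that $P=P_{Z_0}$. If $Z\supset Z_0$, then $P_Z$ acts on functions on $\cS$.
The constants $C<\infty$ and $\delta\in(0,1]$ may change from line to line.

\subsection{One-step comparison and geometric bounds}

\begin{lemma}[One-step comparison]\label{lem:step}
Let $\theta_1,\theta_2\in J$ exceed $\inf J$, and let $Z$ be finite. There are
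$C$ and $\delta$, with $\delta$ independent of $Z$, such that
\[
 \Ebf\bigl|v(\log R_k)\one_{\{\Psi(k)\notin Z\}}-v(\log M)\bigr|
 \le C\e^{-\delta y(k)}
\]
for all locally Lipschitz $v$ with
$|v(t)|+|v'(t)|\le\e^{\theta_1t}+\e^{\theta_2t}$ almost everywhere.
\end{lemma}

\begin{proof}
Use the bound on $v'$ when $|\Delta_k|\le1$ and the bound on $v$ otherwise.
This gives
\[
 |v(\log R_k)-v(\log M)|\le
 \sum_{j=1,2}(R_k^{\theta_j}+M^{\theta_j})(1\wedge|\Delta_k|),
\]
to which \eqref{eq:J} applies. The same split shows that
\begin{equation}\label{eq:Rmom}
 \sup_k\Ebf R_k^\theta<\infty,\qquad\theta\in J .
\end{equation}
On $\{\Psi(k)\in Z\}$ we have $R_k\le C\e^{-y(k)}$, and hence
$R_k^{\theta_j}\le C\e^{-\delta y(k)}R_k^{\theta_j-\delta}$. Take $\delta$ with
$\theta_j-\delta\in J$ and use \eqref{eq:Rmom}.
\end{proof}

\begin{lemma}[Geometric bound]\label{lem:geom}
Let $Z\supset Z_0$ be finite, $\theta\in\intr J$ and $r>\kappa(\theta)$. If
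$\sum_nr^{-n}P_Z^n(k,k)<\infty$ for all $k\in\cS$, then
$P_Z^ne_\theta\le C(\tau r)^ne_\theta$ on $\cS$ for some $\tau<1$.
\end{lemma}

\begin{proof}
Fix $r_0\in(\kappa(\theta),r)$. By Lemma~\ref{lem:step}, $P_Z$ is bounded for
the norm $\sup_\cS|f|/e_\theta$, and $P_Ze_\theta\le r_0e_\theta$ outside a
finite set $F\subset\cS$. Hence
\[
 G_s=\sum_{n\ge0}(s\one_{F^c}P_Z)^n,\qquad H_s=s\one_FP_ZG_s
\]
are bounded and norm-continuous in $s\in[0,1/r_0)$. The restriction
$\bar H_s$ of $H_s$ to $F\times F$ is the generating matrix of first returns to
$F$. Thus $\sum_l\bar H_s^l(k,k)=\sum_ns^nP_Z^n(k,k)$ for $k\in F$. These sums
are finite at $s=1/r$, so the nonnegative matrix $\bar H_{1/r}$ has spectral
radius less than one. By continuity the same is true at some $s>1/r$. For this
$s$, the operator $\sum_ns^nP_Z^n=G_s\sum_lH_s^l$ is bounded, because
$H_s^l=\bar H_s^{l-1}H_s$ for $l\ge1$.
\end{proof}

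\subsection{The transfer lemma}

The next lemma will transfer both the local limit theorem and the renewal
theorem from the walk to the population. Write
$\|u\|=\|u\|_\infty+\|u'\|_\infty$.

\begin{lemma}[Transfer from the tilted walk]\label{lem:transfer}
Let $\alpha\in J\cap\intr\cD_\Lambda$, $\alpha>\inf J$ and
$\Lambda'(\alpha)>0$. Let $Z\supset Z_0$ be finite, put $T=P_Z/\kappa(\alpha)$,
and suppose that $\sum_nT^n(k,k)<\infty$ for $k\in\cS$. The following hold on
$\cS$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T^ne_\alpha\le Ce_\alpha$ and $T^ne_\alpha\to c^Z_\alpha$, where
$Tc^Z_\alpha=c^Z_\alpha$ and $c^Z_\alpha(k)\sim e_\alpha(k)$ as $k\to\infty$.
Also, $T^ne_{\alpha-1}\le C\tau^ne_\alpha$ for some $\tau<1$.
\item Given numbers $a_{n,s}$, $0\le s\le n$, and functions $\psi_n$ with
$\|\psi_n\|<\infty$, put $W_{n,l}=\sum_{s=l}^na_{n,s}K_\alpha^{s-l}\psi_n$.
Suppose that $\|W_{n,l}\|\le C(1+l)$ and that $W_{n,l}(t)\to\ell$ as
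$n\to\infty$, for all $l$ and $t$. Then
\[
 \sum_{s=0}^na_{n,s}T^s\bigl(e_\alpha\cdot\psi_n\circ y\bigr)
 \longrightarrow\ell\,c^Z_\alpha,
\]
and the left side is bounded in modulus by $Ce_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mathsf Du=T(e_\alpha\cdot u\circ y)-e_\alpha\cdot(K_\alpha u)\circ y$.
Lemma~\ref{lem:step} with $v(t)=\e^{\alpha t}u(y(k)+t)$ gives
$|\mathsf Du|\le C\|u\|e_\theta$, where $\theta=\alpha-\delta$. Decrease
$\delta$ so that $\theta\in\intr J$ and $\kappa(\theta)<\kappa(\alpha)$.
Lemma~\ref{lem:geom} then gives $T^le_\theta\le C\tau^le_\theta$, which implies
the last claim of (i). By telescoping,
\[
 T^s(e_\alpha\cdot u\circ y)=e_\alpha\cdot(K_\alpha^su)\circ y
 +\sum_{l<s}T^l\mathsf DK_\alpha^{s-1-l}u .
\]
For $u=1$ this shows that $T^ne_\alpha$ is bounded by $Ce_\alpha$ and tends to
\[
 c_\alpha^Z:=e_\alpha+\sum_{l\ge0}T^l\mathsf D1=e_\alpha+O(e_\theta).
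\]
Dominated convergence gives $Tc_\alpha^Z=c_\alpha^Z$. The sum in (ii) equals
$e_\alpha\cdot W_{n,0}\circ y+\sum_lT^l\mathsf DW_{n,l+1}$. The $l$th term of
the series is bounded by $C(2+l)\tau^le_\theta$ and tends to
$\ell\,T^l\mathsf D1$. This proves (ii).
\end{proof}

\section{Local estimates under the centered tilt}\label{sec:centered}

In this section $M$ is nondegenerate and $\Lambda'(\theta_*)=0$ with
$\theta_*\in\intr J$. The walk $S$ is taken under $\Pbf_*:=\Pbf_{\theta_*}$,
where it is centered and has exponential moments near zero. Put
$K=K_{\theta_*}$, $\underline S_n=\min_{0\le j\le n}S_j$, and
\[
 b_n=(1+n)^{-3/2},\qquad
 \|u\|_*=\operatorname*{ess\,sup}_t\frac{|u(t)|+|u'(t)|}{1+|t|}
\]
for locally Lipschitz $u$. We shall often use
$\sum_{l\le n}b_lb_{n-l}\le Cb_n$.

\subsection{Fluctuation estimates and test functions}

We use three known facts, for $t,x\ge0$.
\begin{enumerate}[label=(W\arabic*)]
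\item $\Pbf_*(t+\underline S_n\ge0)\le C(1+t)(1+n)^{-1/2}$, and
$\sqrt n\,\Pbf_*(t+\underline S_n\ge0)\to U(t)$, where
$U(t)/t\to c_0\in(0,\infty)$ as $t\to\infty$ \cite{Ko}, \cite[Section~2]{AS}.
\item $\Pbf_*(t+\underline S_n\ge0,\ t+S_n\in[x,x+1])\le C(1+t)(1+x)b_n$
\cite[Section~2]{AS}, \cite[Lemma~A.1]{GMPV}.
\item If the walk is nonlattice, there is a function $\widehat U\ge0$ such
that, for all $a>0$,
\[
 n^{3/2}\Ebf_*[\e^{-a(t+S_n)};t+\underline S_n\ge0]\to
 U(t)\int_0^\infty\e^{-ax}\widehat U(x)\dd x<\infty;
\]
see \cite[Proposition~2.1]{ABKV}.
\end{enumerate}
By the continuity theorem for Laplace transforms, (W3) extends from $\e^{-ax}$
to every almost everywhere continuous $G$ with $|G(x)|\le C\e^{-ax}$.

To obtain Lipschitz test functions we smooth the barrier. Let
$\chi(t)=1\wedge(1+t)^+$ and, for $a\ge0$,
\[
 u^a_n(t)=\Ebf_*\bigl[\e^{-a(t+S_n)}\chi(t+\underline S_n)\bigr].
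\]
For $t\ge0$ we have $u^a_0(t)=\e^{-at}$ and $u^a_{n+1}(t)=Ku^a_n(t)$, since
$\chi$ is nondecreasing and $\chi(t)=1$. Both $\chi$ and $\chi'$ are bounded by
$\one_{[-1,\infty)}$, so (W1) and (W2) give
\begin{equation}\label{eq:test}
 \|u_n^0\|_*\le C(1+n)^{-1/2},\qquad \|u_n^a\|_*\le C_ab_n\quad(a>0).
\end{equation}

\subsection{A local upper bound}

We state the next lemma for a general height function, because the appendix
applies it to a pair of populations.

\begin{lemma}[Local bound for a perturbed walk]\label{lem:local}
Let $T$ be a nonnegative kernel on a countable set $\cX$, and let
$w:\cX\to[0,\infty)$. Suppose that
\begin{equation}\label{eq:onesided}
 T(u\circ w)\le(Ku)\circ w+C\|u\|_*\e^{-\delta w}\qquad\text{for all }u\ge0,
\end{equation}
and that $\sum_nT^n\one_{\{w\le w_0\}}$ is bounded on $\{w\le w_0\}$ for every
$w_0$. Then $T^n\e^{-aw}\le C_a(1+w)b_n$ for every $a>0$.
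\end{lemma}

\begin{proof}
We may take $a<\delta$ so small that $\Ebf_*\e^{-aS_1}<\infty$. Applying
\eqref{eq:onesided} to $1+t^+$ and to $\e^{-at^+}$ gives
\begin{equation}\label{eq:rough}
 T(1+w)\le C(1+w),\qquad T\e^{-aw}\le C\e^{-aw}.
\end{equation}
Put $\cC=\{w\le w_0\}$ and $\mathsf Nf=T(\one_{\cC^c}f)$.

\emph{Step 1: paths that avoid $\cC$.} On $\cC^c$, \eqref{eq:test} and
\eqref{eq:onesided} give
\[
 \mathsf N(u_l^a\circ w)\le u_{l+1}^a\circ w+\eta\,b_l\e^{-aw},\qquad
 \eta=C\e^{-(\delta-a)w_0}.
\]
Iterating, we obtain on $\cC^c$
\[
 \mathsf N^n\e^{-aw}\le C_1(1+w)b_n+\eta\sum_{l<n}b_l\,\mathsf N^{n-1-l}\e^{-aw}.
\]
Choose $w_0$ so that $\eta\sum_{l<n}b_lb_{n-1-l}\le b_n/2$ for all $n$.
Induction gives $\mathsf N^n\e^{-aw}\le2C_1(1+w)b_n$ on $\cC^c$. By
\eqref{eq:rough}, the same bound holds on $\cX$ with a larger constant. The
first-entrance kernels $\mathsf A_nf=\mathsf N^{n-1}T(\one_\cC f)$, $n\ge1$,
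therefore satisfy $\mathsf A_n1\le C(1+w)b_n$, again by \eqref{eq:rough}.

\emph{Step 2: returns to $\cC$.} Regard the $\mathsf A_n$ as operators on
$\ell^\infty(\cC)$, and let $(\mathsf A^{*k}_n)_n$ be their $k$-fold
convolution. The restriction of $T^n$ to $\cC\times\cC$ is
$\mathsf U_n=\sum_{k\ge0}\mathsf A_n^{*k}$. By hypothesis
$G=\sum_n\mathsf U_n1\ge1$ is bounded, so
$(\sum_n\mathsf A_n)G=G-1\le\tau G$ for some $\tau\in(0,1)$. By positivity,
$\|\mathsf A_n^{*k}\|\le C\tau^k$ uniformly in $n$.

We now use Brandenburg's doubling argument \cite{Br}. Let
$c_k=\sup_n\|\mathsf A_n^{*k}\|/b_n$. Since $c_1<\infty$ and
$c_{k+l}\le Cc_kc_l$, the limit $r=\lim_kc_k^{1/k}$ exists and is finite. In a
convolution at time $n$ one of the two indices is at least $n/2$, so
\[
 c_{2k}\le Cc_k\sum_n\|\mathsf A_n^{*k}\|
 \le Cc_k\sum_n\tau^{k/4}(c_kb_n)^{3/4}\le C\tau^{k/4}c_k^{7/4}.
\]
Thus $r^2\le\tau^{1/4}r^{7/4}$, that is, $r\le\tau$. Hence $\sum_kc_k<\infty$
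and $\|\mathsf U_n\|\le Cb_n$.

\emph{Step 3: conclusion.} Splitting at the first and last visits to $\cC$ gives
$T^n=\mathsf N^n+\sum_{j+l+s=n,\,j\ge1}\mathsf A_j\mathsf U_l\mathsf N^s$.
Apply this to $\e^{-aw}$ and use Steps 1 and 2.
\end{proof}

\subsection{Exact limits for a transient kernel}

Assume (I). The set $E$ is infinite, since $\Psi(k)\to\infty$ in probability by
(A). For a finite $Z\supset Z_0$ define
\[
 Qf=Q_Zf:=\frac{P_Z(e_{\theta_*}f)}{\kappa_*e_{\theta_*}} .
\]
Apply Lemma~\ref{lem:step} to $v(t)=\e^{\theta_*t}u(y(k)+t)$, with
$\theta_1<\theta_*<\theta_2$. After absorbing a factor $1+y(k)$ into the
exponential, we get
\begin{equation}\label{eq:Q}
 |Q(u\circ y)-(Ku)\circ y|\le C\|u\|_*\e^{-\delta y}.
\end{equation}

\begin{proposition}[Total mass and local limit]\label{prop:transient}
Suppose that $\sum_nQ^n(k,l)<\infty$ for $k,l\in E$. Then the following hold on
$\Nz$.
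\begin{enumerate}[label=\textup{(\roman*)}]
\item $Q^n\e^{-ay}\le C_a(1+y)b_n$ for every $a>0$.
\item $\sqrt n\,Q^n1\to V$, where $QV=V$ and $V(k)\sim c_0y(k)$ as $k\to\infty$.
\item Under \textup{(S)} there is a nonzero measure $\nu_Q$ on $E\setminus Z$,
with $\nu_QQ=\nu_Q$, such that $n^{3/2}Q^ng\to\nu_Q(g)V$ and
$\nu_Q(|g|)<\infty$ whenever $|g|\le C\e^{-ay}$ for some $a>0$.
\end{enumerate}
\end{proposition}

Part (iii) needs the following estimate. Its proof, in Appendix~\ref{app}, uses
only part (i).

\begin{lemma}[Regularity in the initial state]\label{lem:holder}
In the setting of Proposition~\ref{prop:transient}, assume \textup{(S)}, fix
$j\in E$ and put $F_n(k)=Q^n(k,j)$. There is $\beta\in(0,1]$ such that, for all
$n,k,k'$,
\[
 |F_n(k)-F_n(k')|\le Cb_n\bigl(1+y(k)+y(k')\bigr)
 \bigl(|y(k)-y(k')|+\e^{-y(k)/2}\bigr)^\beta .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:transient}]
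(i) The sets $\{y\le w_0\}$ are finite, so Lemma~\ref{lem:local} applies on
$E$. Each $Q(k,\cdot)$ is carried by $E$, and $Q(1+y)\le C(1+y)$. The bound
therefore extends to $\Nz$.

(ii) Put $d_s=Q(u_s^0\circ y)-u^0_{s+1}\circ y$. By \eqref{eq:test} and
\eqref{eq:Q}, $|d_s|\le C(1+s)^{-1/2}\e^{-\delta y}$. Telescoping gives
\[
 Q^n1=u_n^0\circ y+\sum_{l<n}Q^ld_{n-1-l}.
\]
By (W1), $\sqrt s\,u_s^0(t)\to\bar U(t):=\int_0^1U(t+x)\dd x$, where $U=0$ on
$(-\infty,0)$. By dominated convergence, $\sqrt s\,d_s$ has a pointwise limit
$d$, and $|d|\le C\e^{-\delta y}$. By (i), the terms with $l>n/2$ contribute
$O((1+y)/n)$, and the remaining terms are bounded by $C(1+y)b_ln^{-1/2}$. Hence
$\sqrt n\,Q^n1\le C(1+y)$ and
\[
 \sqrt n\,Q^n1\to V:=\bar U\circ y+\sum_{l\ge0}Q^ld .
\]
Dominated convergence gives $QV=V$. Each $Q^ld$ is a bounded function, and
$|Q^ld|\le C(1+y)b_l$. The series is therefore $o(y)$ at infinity, and
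$V\sim c_0y$.

(iii) \emph{Step 1: an approximate equation for the killed walk.}
Fix $j\in E$. Put $\tilde F_n(t)=F_n(\lfloor\e^t\rfloor-1)$ for $t\ge0$ and
$\tilde F_n(t)=0$ for $t<0$, so that $F_n=\tilde F_n\circ y$. On $[0,\infty)$
define $G_0=\tilde F_0$ and $G_{n+1}=\tilde F_{n+1}-K\tilde F_n$. These
functions are continuous outside a countable set. We claim that, for some
$a>0$,
\begin{equation}\label{eq:G}
 |G_n(t)|\le Cb_n\e^{-at}.
\end{equation}
This is clear for $n=0$. Fix $t\ge0$ and let $k=\lfloor\e^t\rfloor-1$, so that
$0\le t-y(k)\le2\e^{-t}$. With $\delta$ from \eqref{eq:Q}, put
$\eta=\e^{-\delta t/2}$ and $u(x)=\eta^{-1}\int_x^{x+\eta}\tilde F_n$. Part (i)
and Lemma~\ref{lem:holder} give
\[
 \|u\|_*\le Cb_n/\eta,\qquad |u-\tilde F_n|\le Cb_nv,\qquad
 v(x):=\eta^\beta(1+|x|)+\e^{-a_1x^+},
\]
where $a_1\in(0,\beta/2)$ satisfies $\Ebf_*\e^{-a_1S_1}<\infty$. We pass from
$\tilde F_{n+1}(t)=Q(\tilde F_n\circ y)(k)$ successively to $Q(u\circ y)(k)$,
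$Ku(y(k))$, $Ku(t)$ and $K\tilde F_n(t)$. The four errors are at most $Cb_n$
times
\[
 Q(v\circ y)(k),\qquad \e^{-\delta t}/\eta,\qquad(1+t)\e^{-t}/\eta,\qquad Kv(t).
\]
By \eqref{eq:Q}, the first and last are
$O(\eta^\beta(1+t)+\e^{-a_1t}+\e^{-\delta t})$. This proves \eqref{eq:G}.

\emph{Step 2: the limit from large states.}
Let $\mathsf Kf(t)=\Ebf_*[f(t+S_1);t+S_1\ge0]$. Then
$\tilde F_n=\sum_{l\le n}\mathsf K^{n-l}G_l$ on $[0,\infty)$. By (W2), (W3),
\eqref{eq:G} and dominated convergence,
\[
 n^{3/2}\sum_{l\le n/2}\mathsf K^{n-l}G_l(t)\to\nu_Q(j)U(t),\qquad
 \nu_Q(j):=\sum_{l\ge0}\int_0^\infty G_l(x)\widehat U(x)\dd x .
\]
After multiplication by $n^{3/2}$, the terms with $l>n/2$ total at most
$C\sum_s\mathsf K^s(\e^{-a\,\cdot})(t)$. This is $o(t)$ as $t\to\infty$,
because the $s$th summand is at most $\min\{1,C(1+t)b_s\}$. Since
$V=U\circ y+o(y)$, we obtain
\[
 \omega(k):=\limsup_{n\to\infty}|n^{3/2}F_n(k)-\nu_Q(j)V(k)|=o(y(k)),
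 \qquad k\to\infty .
\]

\emph{Step 3: all states.}
We have $F_{n+1}=QF_n$ and $V=QV$. The reverse Fatou lemma, with the majorant
from (i), gives $\omega\le Q\omega$. For any $\eta>0$, Step~2 gives
$\omega\le\eta V+C_\eta$. Thus
$\omega\le Q^s\omega\le\eta V+C_\eta Q^s1$. Letting $s\to\infty$ and then
$\eta\downarrow0$ shows that $\omega=0$.

This proves the limit for $g=\one_{\{j\}}$, and shows that $\nu_Q$ is
nonnegative and carried by $E\setminus Z$. Part (i), used with $a/2$, controls
the tails and extends the limit to $|g|\le C\e^{-ay}$. Taking
$g=Q\one_{\{j\}}$ gives $\nu_QQ=\nu_Q$. Finally, $|1-Q1|\le C\e^{-\delta y}$ and
\begin{equation}\label{eq:mass}
 Q^n1=\sum_{l\ge n}Q^l(1-Q1).
\end{equation}
Comparison with (ii) gives $\nu_Q(1-Q1)=\frac12$, so $\nu_Q\ne0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Renewal decomposition and the moment diagram}

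Assume (I), fix $o\in E$, and write $P_o=P_{Z_0\cup\{o\}}$. Put
\[
 t_n(k)=\gamma^{-n}P_o^{n-1}P(k,o),\qquad r_n=\gamma^{-n}P^n(o,o),\qquad
 p_n=\gamma^{-n}P^n(i,o).
\]
Then $(r_n)$ is the renewal sequence of the aperiodic weights
$(t_n(o))_{n\ge1}$. Splitting at the first and at the last visit to $o$ gives,
for $n\ge1$,
\begin{equation}\label{eq:lastexit}
 p_n=\sum_{l=1}^nt_l(i)r_{n-l},\qquad
 \frac{P^ng(i)}{\gamma^n}=\frac{P_o^ng(i)}{\gamma^n}
 +\sum_{s<n}p_{n-s}\frac{P_o^sg(o)}{\gamma^s}.
\end{equation}
By irreducibility, $\gamma=\limsup_nP^n(k,l)^{1/n}$ for all $k,l\in E$. In
particular $\sum_nr_ns^n<\infty$ for $s<1$. Hence $\sum_nt_n(o)\le1$, with
equality exactly when $\sum_nr_n=\infty$. A path from $k$ to $l$ that avoids
$o$ can be completed to a first return to $o$ by two fixed paths. Therefore
\begin{equation}\label{eq:taboo}
 \sum_n\gamma^{-n}P_o^n(k,l)<\infty,\qquad k,l\in E .
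\end{equation}
Note also that, under $P_o$, the state $o$ leads to every other state of $E$.

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
The first column of the table follows from \eqref{eq:profile}. So does the
identity $\nu P=\gamma\nu$, on taking $g=P\one_{\{j\}}$, which is $O(e_\theta)$
for every $\theta\in\intr J$. For the other two columns it suffices to treat
$P^ne_\theta(i)$. Indeed,
$|e_\theta(k)-k^\theta\one_{\{k>0\}}|\le Ce_{\theta-1}(k)$, and the bounds used
in each case below show that $P^ne_{\theta-1}(i)$ is of smaller order.

\emph{Regime \textup P.} By convexity, any exponent below $\theta_0$ is
exceeded by some $\theta\in\intr J$ with $\kappa(\theta)<\gamma$. For such
$\theta$, Lemma~\ref{lem:geom} and \eqref{eq:taboo} give
$\gamma^{-n}P_o^ne_\theta\le C\tau^ne_\theta$ on $\cS=E\cup\{i\}$. In
particular, $t_n(o)$ and $t_n(i)$ decay geometrically. If $\sum_nr_n$ were
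finite, Lemma~\ref{lem:geom} would apply to $P$ with $r=\gamma$, contradicting
the definition of $\gamma$. So $(t_n(o))$ is a probability law with finite
mean. The renewal theorem gives $p_n\to h(i)\in(0,\infty)$. Now
\eqref{eq:lastexit} yields \eqref{eq:profile} with
\begin{equation}\label{eq:nu}
 \nu=\sum_{s\ge0}\gamma^{-s}P_o^s(o,\cdot).
\end{equation}
If $\theta_0\in\intr J$, then $\kappa(\theta_0)=\gamma$ and
$\Lambda'(\theta_0)>0$. Lemma~\ref{lem:transfer} applies to $P_o$ and gives
$\gamma^{-s}P_o^se_{\theta_0}\to c^o$, with $c^o(o)>0$ because $o$ leads to
large states. By \eqref{eq:lastexit},
\begin{equation}\label{eq:Ci}
 (n\gamma^n)^{-1}P^ne_{\theta_0}(i)\to C_i:=h(i)c^o(o)>0 .
\end{equation}

\emph{Regime \textup T.} Proposition~\ref{prop:transient} applies to
$Q=Q_{Z_0}$. The function $V$ is positive on $\cS$, since $QV=V$ and every
state of $\cS$ leads to large states. Suppose that $\gamma<\kappa_*$. Then each
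$Q^n(o,j)$ decays geometrically, so part (i) gives
$Q^n\e^{-\delta y}(o)=o(b_n)$. By \eqref{eq:mass}, $\sqrt n\,Q^n1(o)\to0$,
which contradicts $V(o)>0$. Hence $\gamma=\kappa_*$, and $\theta_0=\theta_*$ by
strict convexity. Part (ii) gives the middle entry of the row. Part (iii) gives
\eqref{eq:profile} with $h=e_{\theta_*}V$ and $\nu=\nu_Q/e_{\theta_*}$. Being
nonzero and invariant, $\nu_Q$ charges every point of $E$.

\emph{Regime \textup N.} Divergence of the defining series gives
$\gamma=\kappa_*$, $\theta_0=\theta_*$ and $\sum_nt_n(o)=1$. By
\eqref{eq:taboo}, Proposition~\ref{prop:transient} applies to
$Q=Q_{Z_0\cup\{o\}}$, and $V(o)>0$. Part (i) shows that $t_n(o)$, $t_n(i)$,
$\gamma^{-n}P_o^ng(o)$ and $\gamma^{-n}P_o^ng(i)$ are $O(b_n)$, for $g$ as in
\eqref{eq:profile}. We claim that
\begin{equation}\label{eq:tail}
 \sum_{l>n}t_l(o)\sim cn^{-1/2}\quad\text{for some }c>0 .
\end{equation}
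If $\theta_*=0$, then $\gamma=1$ and $P$ is recurrent, hence stochastic, on
$E$. The tail equals $Q^n1(o)$, and part (ii) gives \eqref{eq:tail}. In general
we use (S). We have $t_n(o)=Q^{n-1}g_o(o)$ with $g_o=Q_{Z_0}\one_{\{o\}}$, so
$n^{3/2}t_n(o)\to V(o)\nu_Q(g_o)$ by part (iii). Take a state charged by
$\nu_Q$ and a shortest path from it to $o$. By invariance, $\nu_Q$ charges the
last state before $o$. Thus $\nu_Q(g_o)>0$, and \eqref{eq:tail} follows.

Doney's renewal theorem \cite[Theorem~B]{Do} states that, for an aperiodic law
with tail \eqref{eq:tail} and point masses $O(n^{-3/2})$, the renewal sequence
satisfies $\sqrt n\,r_n\to1/(\pi c)$. Splitting at $n/2$ shows that
$\sqrt n\sum_lx_lx'_{n-l}\to x'\sum_lx_l$ whenever $x_n=O(b_n)$ and
$\sqrt n\,x'_n\to x'$. Applied to \eqref{eq:lastexit}, this gives first
\begin{equation}\label{eq:h}
 \sqrt n\,p_n\to h(i):=\frac1{\pi c}\sum_{l\ge1}t_l(i)>0,
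\end{equation}
and then \eqref{eq:profile} with the measure \eqref{eq:nu}. For
$g=e_{\theta_*}$, part (ii) gives
$\gamma^{-s}P_o^sg(o)\sim e_{\theta_*}(o)V(o)s^{-1/2}$ and
$\gamma^{-n}P_o^ng(i)\to0$. Since $\sum_{0<s<n}(s(n-s))^{-1/2}\to\pi$, the
middle entry follows from \eqref{eq:lastexit}.

\emph{The last column.} If $\theta\in\intr J$ and $\theta>\theta_0$, then
$\kappa(\theta)>\gamma$, and $\Lambda'(\theta)>0$ by convexity. Apply
Lemma~\ref{lem:transfer}(i) with $Z=Z_0$. The limit is positive because $i$
leads to large states.
\end{proof}

\subsection{Sharp deviations and ratio transfer}

For a random-slope control, $\RM$ and the conditional Rosenthal inequality give
\begin{equation}\label{eq:D}
 \Ebf|D(k)|^p\le Ck^q,\qquad k\ge1 .
\end{equation}
As in \cite[Proposition~4.7]{GMPV}, it follows that
\begin{equation}\label{eq:kernel}
 \Pbf_k(\cB_0(\eps))\le C\eps^{-p}k^{-q},\qquad k\ge1,\ 0<\eps\le1 .
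\end{equation}
Indeed, Markov's inequality bounds the first two events and the event
$\{N(k)<\lambda k/2\}$. Given $N(k)\ge\lambda k/2$, Rosenthal's inequality
bounds the third.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $x_n=\rho n+z$. Let $\psi\ge0$ be Lipschitz with
$\psi(t)+|\psi'(t)|\le C\e^{-a|t|}$ for some $a>0$, and let
$\psi_n=\psi(\cdot-x_n)$.

(a) Lemma~\ref{lem:transfer} applies with $Z=Z_0$, because
$\kappa(\alpha)>\gamma$. Part (i) of the lemma gives the moment limit, with
$c_X(\alpha)=\Ebf[c_\alpha^{Z_0}(X_0);X_0\in\cS]$. This constant also equals
$\kappa(\alpha)^{-n}\Ebf[c_\alpha^{Z_0}(X_n);X_n\in\cS]$ for every $n$, so it
is positive when $\cS$ is infinite.

Take $a_{n,s}=\sqrt n\,\one_{\{s=n\}}$. Stone's local limit theorem \cite{St}
gives $\sup_x\Pbf_\alpha(S_n\in[x,x+1])\le C(1+n)^{-1/2}$ and, for fixed $t$,
\[
 \sqrt n\,\Ebf_\alpha\psi(t+S_n-\rho n)\to
 \ell:=\bigl(2\pi\Lambda''(\alpha)\bigr)^{-1/2}\int\psi .
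\]
Hence $\|W_{n,l}\|\le C\sqrt{n/(1+n-l)}\le C\sqrt{1+l}$ for $l\le n$, and
$W_{n,l}\to\ell$ pointwise. Part (ii) of the lemma, integrated over $X_0$,
yields
\begin{equation}\label{eq:smoothA}
 \sqrt n\,\kappa(\alpha)^{-n}\,
 \Ebf\bigl[e_\alpha(X_n)\psi_n(y(X_n));X_n\notin Z_0\bigr]\to\ell\,c_X(\alpha).
\end{equation}
For $\psi_0(t)=\e^{-\alpha t}\one_{\{\alpha t>0\}}$ we have
$\int\psi_0=1/|\alpha|$ and
$e_\alpha\cdot\psi_0(y-x_n)=\e^{\alpha x_n}\one_{\{\alpha(y-x_n)>0\}}$.
Approximate $\psi_0$ from above and below by admissible functions $\psi$,
moving the jump by a small fixed amount. This also absorbs the difference
$\log(1+\e^{x_n})-x_n\to0$ between the thresholds for $y(X_n)$ and $\log X_n$.
When $\alpha<0$ and $0\notin Z_0$, we must subtract
$\Pbf(X_n=0)=O(\kappa(\alpha)^n)$, which is negligible because
$\e^{-\alpha x_n}$ grows exponentially. Thus \eqref{eq:smoothA} proves (a).

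(b) The inequality $\rho_0>0$ and the limit $C_i$ were established in the proof
of \eqref{eq:Ci}. If $\alpha$ were $0$, then $\gamma=1$ and
$\Pbf_i(X_n>0)\sim C_in$, which is impossible.

Let $H(t)=\sum_s\Ebf_\alpha\psi(t+S_s)$. By the renewal theorem on the line
\cite[Section~XI.9]{Fe}, the renewal measure of unit intervals is bounded,
$H(-\infty)=\rho_0^{-1}\int\psi$ and $H(+\infty)=0$. For fixed $t$ and $j$, the
law of large numbers and the central limit theorem give
\[
 \sum_{s<n-j}\Ebf_\alpha\psi_n(t+S_s)
 =H(t-x_n)-\Ebf_\alpha H(t+S_{n-j}-x_n)\to\frac\sigma{\rho_0}\int\psi,
\]
where $\sigma=1$ if $\rho<\rho_0$ and $\sigma=\frac12$ if $\rho=\rho_0$.

Apply Lemma~\ref{lem:transfer}(ii) to $P_o$, with
$a_{n,s}=p_{n-s}\one_{\{s<n\}}$. The norms $\|W_{n,l}\|$ are bounded. The last
limit does not depend on $j$, and $p_n\to h(i)$, so
$W_{n,l}\to h(i)\sigma\rho_0^{-1}\int\psi$ pointwise. A second application,
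with $a_{n,s}=\one_{\{s=n\}}$ and $\ell=0$, shows that the term
$\gamma^{-n}P_o^ng(i)$ in \eqref{eq:lastexit} tends to zero for
$g=e_\alpha\cdot\psi_n\circ y$. Therefore
\[
 \gamma^{-n}P^n(e_\alpha\cdot\psi_n\circ y)(i)\to\frac{\sigma C_i}{\rho_0}\int\psi .
\]
Conclude as in (a), using $P^n(i,0)=O(\gamma^n)$.

(c) For $t>0$, \eqref{eq:kernel} gives
\[
 \Pbf(\cU_n\cap\cB_n(\eps_n))\le\Pbf(\cU_n,\,X_n\le\e^{x_n-t})
 +C\eps_n^{-p}\e^{-q(x_n-t)}\Pbf(\cU_n).
\]
The second term is $o(\Pbf(\cU_n))$. The first vanishes if $\alpha>0$. If
$\alpha<0$, it is asymptotic to $\e^{-|\alpha|t}\Pbf(\cU_n)$ by (a) or (b). Let
$t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
We have $\Pbf_i(\cB_{n,j}(\eps))=\Ebf_ig_j(X_n)$ and $g_j(0)=0$, and
$g_j\le Ce_{-q}$ by \eqref{eq:kernel}. Thus (b) is a case of
\eqref{eq:profile}.

In (a), $\theta_*=0$ and $\kappa_*=1\ge\gamma$. Zero is not absorbing, so
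$P^n1=1$, and Proposition~\ref{prop:transient}(ii) excludes regime T. We are
therefore in regime N with $\theta_0=\theta_*=0$, where (S) is not needed. By
recurrence, $\sum_lt_l(i)=1$ for every $i$. Hence the constant $h(i)$ in
\eqref{eq:h} does not depend on $i$, and we absorb it into $\nu$.
\end{proof}

\subsection{Verification for the controlled process}

\begin{proof}[Proof of Proposition~\ref{prop:verify}]
(i) Since $0\le\Psi(0)\le\Psi(1)$, it suffices to consider $k\ge1$. We have
$R_k-M=(1-M+D(k))/(1+k)$ and $M\ge m\lambda$. By \eqref{eq:D},
\[
 \|R_k/M-1\|_{L^p}\le Ck^{-1/2},\qquad \Pbf(R_k<M/2)\le Ck^{-q}.
\]
On $\{R_k\ge M/2\}$ we have $|\Delta_k|\le2|R_k/M-1|$. On the complement,
$|\Delta_k|\le|\log M|+y(k)$, and by H\"older's inequality this event
contributes $O(y(k)k^{-2/3})$ to $\Ebf|\Delta_k|$. Hence
$\Ebf|\Delta_k|\le Ck^{-1/2}$, which is (S1).

For $\theta\le0$, the variable $R_k^\theta+M^\theta$ is bounded on
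$\{R_k\ge M/2\}$ and is always $O(k^{|\theta|})$. The left side of \eqref{eq:J}
is thus $O(k^{-1/2}+k^{|\theta|-q})$, and $(-q,0]\subset J$. For an individual
sum, $\Psi(k)$ stochastically dominates a binomial variable with parameters $k$
and $\Pbf(L\ge1)\Pbf(\xi\ge1)$. So $\Pbf(R_k<c)$ decays exponentially for small
$c>0$, and the same argument covers every $\theta\le0$.

For $\alpha>0$ as in the statement,
$\Ebf|R_k-M|^\alpha\le Ck^{\beta-\alpha}$. With $a=\alpha\wedge1$,
\[
 (R_k^\alpha+M^\alpha)(1\wedge|\Delta_k|)
 \le C\bigl(M^{\alpha-a}|R_k-M|^a+|R_k-M|^\alpha\bigr),
\]
and H\"older's inequality gives \eqref{eq:J}. For $\alpha\le p$ one may take
$\beta=\alpha/2$, by \eqref{eq:D}. Since $\Ebf M<\infty$, condition (A) follows.

(ii) Fix $a$ with $\Pbf(A=a)>0$, and let $|k'-k|\le t\sqrt k$. By $\RM$ and
Markov's inequality, there is $t'$ such that
$\{A=a,\ |N(k')-\lambda ak|\le t'\sqrt k\}$ has probability at least
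$\Pbf(A=a)/2$ for all large $k$. Gnedenko's local limit theorem
\cite[Chapter~VII]{Pe} for the offspring sum then gives
\[
 \Pbf(A=a,\Psi(k')=l)\ge c/\sqrt k
 \qquad\text{for }l\in h\mathbb Z,\ |l-m\lambda ak|\le\sqrt k .
\]
This lower bound is the same for all such $k'$, including $k'=k$. Summing over
$l$ proves (S2).

For an individual sum with $\Pbf(L=0)>0$, fix values of $A$, of $B$, and of the
number $b$ of children of the $B$ additive progenitors, with positive joint
probability. Given these values, $\Psi(k')-b$ is a sum of $k'$ i.i.d.\
variables with positive mean and an atom at zero. Their variance is finite by
\eqref{eq:D} at $k=1$. The same local limit argument applies.

(iii) Suppose that $\Pbf(\xi=0)>0$, or that the control is an individual sum
with $\Pbf(L=0)>0$. Extra progenitors, respectively extra individuals, can be
childless, and $N(k)\to\infty$ in probability. So each $l\in E$ satisfies
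$P(k,l)>0$ for all large $k$. Since $\Psi(k)\to\infty$ in probability, also
$P^2(k,l)>0$ for all large $k$. If every $k\ge1$ leads to arbitrarily large
states, irreducibility and aperiodicity follow.

For an individual sum, $\Pbf(M<1)>0$ forces $m\lambda<1$, and hence
$\Pbf(\xi=0)+\Pbf(L=0)>0$. On $\{M>1\}$ each individual has at least two
children with positive probability, so every $k\ge1$ leads to arbitrarily large
states. Together with (ii), this proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tilt}]
The function $\Lambda$ is finite and strictly convex on $(-\infty,1]$, tends to
infinity at $-\infty$, and has $\Lambda'(0)>0$. This gives $r_c$. By
Proposition~\ref{prop:verify}, $J\supset(-\infty,1]$, and (I) and (S) hold.
Hence one of the three regimes occurs. We have $-r_c<\theta_0$ in regime P and
$-r_c=\theta_0$ otherwise, so the table gives the result.
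\end{proof}

\section{Examples and discussion}\label{sec:examples}

\paragraph{The additive control changes the regime.}
Take an individual sum with $\xi\equiv1$, $L$ Bernoulli with mean $\frac12$,
$A$ uniform on $\{1,3,4\}$, and $B$ bounded. Corollary~\ref{cor:tilt} applies,
and $\kappa_*<1$. If $\kappa_*<\Pbf(B=0)<1$, then $\gamma\ge P(0,0)>\kappa_*$,
so the process is in regime P.

If instead $B\equiv b$ is large, the process is in regime T. To see this, let
$\Psi^0\le\Psi$ be the map with $B=0$. Let $f$ be positive and nonincreasing,
and equal to $e_{\theta_*}-e_{\theta_*-a}$ outside a finite set, with $a>0$
small. Since $\kappa(\theta_*-a)>\kappa_*$, Lemma~\ref{lem:step} gives
\[
 Pf(k)\le\Ebf f(\Psi^0(k))<\kappa_*f(k),\qquad k\ge k_1,
\]
with $k_1$ independent of $b$. For $b\ge k_1$ this holds throughout
$E\subset[b,\infty)$. Then $\sum_n\kappa_*^{-n}P^n(\kappa_*f-Pf)\le\kappa_*f$
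on $E$, so the series defining regime T converges.

\paragraph{A solvable comparison.}
Given $M$, let $\Psi(k)$ be a sum of $k+1$ independent geometric variables of
mean $M$. Let $M$ be bounded away from $0$ and $\infty$, with $\mu>0$,
$\Pbf(M<1)>0$ and $\log M$ nonlattice. Started from $0$, the population is
conditionally geometric, and
\[
 \Pbf_0(X_n=0)=\Ebf\Bigl(\sum_{l=0}^nM_0\cdots M_{l-1}\Bigr)^{-1}.
\]
This is the survival probability of a subcritical process with geometric
offspring of mean $1/M$. By \cite{GKV}, it has order $\kappa(-1)^n$,
$n^{-1/2}\kappa_*^n$ or $n^{-3/2}\kappa_*^n$ according as $r_c>1$, $r_c=1$ or
$r_c<1$. These are the three scales in the first column of
Theorem~\ref{thm:profile}.

\paragraph{Discussion.}
The behavior of the control at small populations affects the scales only
through $\gamma$ and, when $\gamma=\kappa_*$, through the convergence of one
series. In regime P we have no general closed formula for $\gamma$.

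Some cases remain open. Without (S), and in particular for lattice
environments, we do not obtain \eqref{eq:profile} in regime T, or in regime N
with $\theta_*\ne0$. Theorem~\ref{thm:profile} does not cover the case where
$\gamma\le\kappa_*$ and $\Lambda$ has no strict minimum in $\intr J$.
Immigration heavy enough to violate \eqref{eq:J} is excluded. Finally, (A)
requires exponential moments of $\log M$. These are automatic for random-slope
controls, but the critical BPREI theorem of \cite{GMPV} does not need them.

\appendix
\section{The coupling estimate}\label{app}

We prove Lemma~\ref{lem:holder}. Two populations are run with the same
multiplier. We measure their distance on the scale of the reproduction noise,
and show that the logarithm of this distance is again a perturbed walk.
Coalescence makes that walk transient, so Lemma~\ref{lem:local} applies.

\medskip\noindent\emph{Step 1: the pair chain.}
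A state is $x=(k,k')$, where either $|y(k)-y(k')|<1$ or $k'=\dagger$. The symbol
$\dagger$ means that the coupling has been abandoned. Write $y=y(k)$, and let
$d=|y(k)-y(k')|$, with $d=1$ if $k'=\dagger$. Put
\[
 s=d+\e^{-y/2},\qquad
 w=y+2\log s=2\log(1+d\e^{y/2})\in[0,\,y+2\log2].
\]
For one step, draw $M$. Given $M$, couple the conditional laws of $\Psi(k)$ and
$\Psi(k')$ maximally, and call the results $\Psi$ and $\Psi'$. Let $R$, $\Delta$
and $\Delta'$ be the corresponding values of $R_k$, $\Delta_k$ and
$\Delta_{k'}$. If $k'=\dagger$, put $\Psi'=\dagger$ and $\Delta'=0$. The new
state $x_1$ is $(\Psi,\Psi')$, with $\Psi'$ replaced by $\dagger$ if
$|y(\Psi)-y(\Psi')|\ge1$. Denote its coordinates by $d_1,s_1,w_1$, and put
$\Gamma=\log(s_1/s)$. Then
\[
 w_1=w+\log R+2\Gamma .
\]

\medskip\noindent\emph{Step 2: comparison with the walk.}
We have $|d_1-d|\le|\Delta|+|\Delta'|$ and $\e^{-y/2}/s=\e^{-w/2}$. Hence
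\[
 |\e^\Gamma-1|\le\Xi\e^{-w/2},\qquad \e^\Gamma\ge R^{-1/2}\e^{-w/2},\qquad
 \Xi:=\e^{y/2}(|\Delta|+|\Delta'|)+1+R^{-1/2}.
\]
By (S1) and \eqref{eq:Rmom}, some positive moment of $\Xi$ is bounded uniformly
in $x$. So are all moments of $|\log R|$, and some moment of $R^{\theta_*}$ of
order greater than one. On $\{\Xi\le\e^{w/4}/2\}$ we have
$|\Gamma|\le\e^{-w/4}$. The complement has probability at most
$C\e^{-\delta w}$, and always $|\Gamma|\le w+|\log R|+\log(1+\Xi)$. It follows
that $\|\Gamma\|_{L^r}\le C_r\e^{-\delta_rw}$ for every finite $r$, with
$\delta_r>0$. By H\"older's inequality, there is $\beta_0\in(0,1]$ with
\begin{equation}\label{eq:Gamma}
 \Ebf\bigl[R^{\theta_*}(1+\Xi)^{\beta_0}|\Gamma|\,
 (1+w+|\log R|+|\Gamma|)\bigr]\le C\e^{-\delta w}.
\end{equation}

For $0<\beta\le\beta_0$ define
$\widehat Qf(x)=\kappa_*^{-1}\Ebf[R^{\theta_*}\e^{\beta\Gamma}f(x_1)]$.
Integrate the derivative of $t\mapsto\e^{\beta t}u(w+\log R+2t)$ from $0$ to
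$\Gamma$, and use $\e^{\Gamma^+}\le1+\Xi$ and \eqref{eq:Gamma}. Then apply
Lemma~\ref{lem:step} to $v(t)=\e^{\theta_*t}u(w+t)$, recalling that
$w\le y+2\log2$. We obtain
\begin{equation}\label{eq:Qhat}
 |\widehat Q(u\circ w)-(Ku)\circ w|\le C\|u\|_*\e^{-\delta w}.
\end{equation}
In the same way,
$\Ebf|R^{\theta_*}\e^{\beta\Gamma}-M^{\theta_*}|\le C\beta\e^{-\delta w}+C\e^{-\delta y}$.
After halving $\delta$, this gives for $k>k_0$
\begin{equation}\label{eq:small}
 \kappa_*^{-1}\Ebf|R^{\theta_*}\e^{\beta\Gamma}-M^{\theta_*}|
 \le\eps_0\e^{-\delta w},\qquad \eps_0:=C(\beta+k_0^{-\delta}).
\end{equation}
In \eqref{eq:Qhat} and \eqref{eq:small}, $C$ and $\delta$ do not depend on
$\beta$ or $k_0$.

\medskip\noindent\emph{Step 3: transience.}
Let $T$ be the restriction of $\widehat Q$ to $\cX=\{x:k>k_0,\ k'\ne k\}$. Fix
$a\in(0,\delta)$ with $\Ebf_*\e^{-aS_1}<\infty$. This expectation exceeds one,
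because the walk is centered and nondegenerate. By \eqref{eq:Qhat} with
$u(t)=\e^{-at^+}$, there are $w_0$ and $c_1>0$, independent of $\beta$ and
$k_0$, such that
\[
 \widehat Q\e^{-aw}\ge(1+c_1)\e^{-aw}\qquad\text{on }\{w>w_0\}.
\]
If $w\le w_0$ and $k$ is large, then $d\le\e^{(w_0-y)/2}<1$. So $k'\ne\dagger$
and $|k-k'|\le3\e^{w_0/2}\sqrt k$. By (S2), $\Pbf(\Psi=\Psi')$ is bounded below
on these states. Since $M^{\theta_*}$ is positive and has a fixed law, there is
$\eta\in(0,\frac12]$ such that
$\kappa_*^{-1}\Ebf[M^{\theta_*};\Psi=\Psi']\ge2\eta$ on them.

Put $H=1-\eta\e^{-aw}$, and take $k_0$ large enough for the last bound to hold
when $k>k_0$. By \eqref{eq:small},
\begin{align*}
 TH&\le\widehat QH\le H-(\eta c_1-\eps_0)\e^{-aw}&&\text{on }\cX\cap\{w>w_0\},\\
 TH&\le T1\le1-2\eta+\eps_0\le H-(\eta-\eps_0)&&\text{on }\cX\cap\{w\le w_0\}.
\end{align*}
For all small $\beta$ and large $k_0$ we therefore have $TH\le H-c\e^{-aw}$ on
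$\cX$, with $c>0$. Hence $\sum_nT^n\e^{-aw}\le1/c$. Also, $T$ satisfies
\eqref{eq:onesided} by \eqref{eq:Qhat}. Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:pair}
 T^n\e^{-a'w}\le C_{a'}(1+w)b_n\qquad\text{for every }a'>0 .
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
Take $k_0\ge j$ so large that $y(k_0)-1>y(l)$ for all $l\in Z$. Put
$f_n=e_{\theta_*}F_n$ and $f_n(\dagger)=0$. Then
\[
 f_{n+1}(k)-f_{n+1}(k')=\kappa_*^{-1}\Ebf\bigl[f_n(\Psi)\one_{\{\Psi\notin Z\}}
 -f_n(\Psi')\one_{\{\Psi'\notin Z\}}\bigr].
\]
The integrand vanishes if $\Psi=\Psi'$. If $x_1=(k_1,k_1')\in\cX$, it is at most
$f_n(k_1)-f_n(k_1')$, by the choice of $k_0$. In the remaining case
$\Psi\le k_0$, and it is at most $Cb_ne_{\theta_*}(\Psi)$ by
Proposition~\ref{prop:transient}(i). Thus the functions
\[
 \Phi_n(x):=\frac{(f_n(k)-f_n(k'))^+}{e_{\theta_*}(k)\,s^\beta},\qquad x\in\cX,
\]
satisfy $\Phi_0=0$ and
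\[
 \Phi_{n+1}\le T\Phi_n+Cb_ns^{-\beta}\Ebf[R^{\theta_*};\Psi\le k_0].
\]
By the proof of Lemma~\ref{lem:step}, the last expectation is at most
$C\e^{-\delta y}$, with $\delta$ independent of $k_0$. Also
$s^{-\beta}\le\e^{\beta y/2}$. Taking $\beta\le\delta$, we get
$\Phi_{n+1}\le T\Phi_n+Cb_n\e^{-\delta w/2}$. By \eqref{eq:pair},
\[
 \Phi_n\le C\sum_{l<n}b_l\,T^{n-1-l}\e^{-\delta w/2}\le C(1+w)b_n .
\]
Exchange $k$ and $k'$ to bound the opposite difference, and use
$|e_{\theta_*}(k')/e_{\theta_*}(k)-1|\le Cd$ to pass from $f_n$ to $F_n$. This
proves Lemma~\ref{lem:holder} when $k,k'>k_0$ and $|y(k)-y(k')|<1$. For all
other pairs, $|y(k)-y(k')|+\e^{-y(k)/2}$ is bounded below, and the estimate
follows from Proposition~\ref{prop:transient}(i).\qed

\end{document}
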